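\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,mathtools,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Res}[1]{\#\textsc{Asel}(#1)}
\newcommand{\Tog}[1]{\#\textsc{toggles}(#1)}
\newcommand{\bigO}[1]{\mathcal O(#1)}

\title{A short proof of the Power Light Cone for the Discrete Bak-Sneppen, Contact and other local processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannink, Buhrman, Gily\'en and Szegedy studied local random processes on graphs with an activation parameter $p$. They showed that the power-series coefficients of the expected number of updates at a root vertex stabilize as the graph grows. We give a short proof by the linked-cluster method. We let each activation of a vertex $u$ succeed only with probability $x_u$, so that every coefficient becomes a polynomial in the $x_u$. Setting variables to zero shows that each monomial lives on a connected set containing the root, and stabilization follows.

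If two processes agree within distance $d$ of the root, their series differ by $\bigO{p^{d+2}}$, one order better than the original bound, provided that every activated vertex costs its own factor of $p$. The original proof uses this proviso, although the original definition omits it. Without it the original bound is false, and our proof gives the correct order, $\bigO{p^{\lceil 2(d+2)/3\rceil}}$.
\end{abstract}

\section{Introduction}

The critical point of a lattice model is often estimated from the first terms of a power series. These terms are computed on a small system, and they are useful because they stop changing once the system is large enough. For processes with an absorbing state, series methods go back at least to the work of Dickman and Jensen~\cite{Dickman,JensenDickman}.

Two such processes serve as examples. In both, each vertex of a graph is \emph{active} or \emph{inactive}, and a step begins by selecting a random active vertex. In the discrete Bak-Sneppen (DBS) process~\cite{BarbayKenyon}, a two-state version of the evolution model of~\cite{BakSneppen}, this vertex and its neighbors are redrawn independently, each being active with probability $p$. In the contact process (CP)~\cite{Harris}, it activates a random neighbor with probability $p$ and otherwise becomes inactive.

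Bannink, Buhrman, Gily\'en and Szegedy~\cite{BBGS} placed both in the class of \emph{parametrized local-update processes} (PLUPs) and gave a stabilization theorem for that class.\footnote{All statements about~\cite{BBGS}, including their numbers, refer to the arXiv version of March 2019. We have not checked them against the journal version.} Theirs is the only earlier proof that we know of. It first couples three processes to factorize probabilities across a set that is never active. It then partitions a local event according to the nearest such set, and proves a graph surgery lemma by induction on the distance. Decay of correlations takes a second induction, and the precise result for cycles takes a further computation.

\textbf{Our main contribution} is a proof that needs no factorization across a separating set, no partition of events and no induction. It consists of an expansion in several variables (Lemma~\ref{lem:expansion}) and the observation that only connected sets occur in it (Lemma~\ref{lem:connected}). These give graph surgery and stabilization (Theorems~\ref{thm:surgery} and~\ref{thm:main}), and the results on correlations and cycles follow in a few lines each. No result of~\cite{BBGS} is assumed.

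The idea of giving each part of a system its own variable, so that only connected clusters contribute, is the classical linked-cluster method; see Gelfand, Singh and Huse~\cite{GSH}, or \cite[Section II.B]{Zheng} for a summary. The same principle underlies the results of Csikv\'ari and Frenkel~\cite{CF} and of Patel and Regts~\cite{PR} on additive graph parameters. What we add is a choice of variables that makes it apply to PLUPs. The convergence estimate in Lemma~\ref{lem:expansion} is a condensed form of the one in \cite[Appendix B]{BBGS}.

\textbf{Road map.} Section~\ref{sec:statement} explains what is proved, including a necessary correction to the original statement, and Section~\ref{sec:idea} explains the idea. Section~\ref{sec:plup} contains the definitions and the whole proof. Section~\ref{sec:dbs} applies it to the DBS process on cycles. The appendices treat correlations and sharpness, and the proof of the main theorem does not use them.

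\subsection{Stabilization of coefficients}\label{sec:statement}

Let $R_G(p)$ be the expected number of times that the root of $G$ is selected before all activity dies out. The main result of~\cite{BBGS}, Theorem~13 there, states that $R_G-R_{G'}=\bigO{p^{d+1}}$ for two members of a convergent family of PLUPs that agree within distance $d$ of their roots.

One hypothesis needs care. The definition of a PLUP charges one factor of $p$ for an update that activates vertices, however many it activates. The proof, in \cite[Lemma 8]{BBGS}, charges one factor \emph{per vertex}. We call a PLUP \emph{strict} if it obeys this stronger rule, as the DBS process and the CP do. We prove that
\[
R_G-R_{G'}=
\begin{cases}
\bigO{p^{d+2}} & \text{for strict PLUPs,}\\[2pt]
\bigO{p^{\lceil 2(d+2)/3\rceil}} & \text{for all PLUPs.}
\end{cases}
\]
The first line is the original theorem, under the hypothesis that its proof uses, with one more power of $p$.\footnote{A comment left in the source file of~\cite{BBGS} predicts this extra power for the graph surgery lemma.} The second line gives stabilization for the whole class as literally defined. For that class the exponent $d+1$ cannot be proved: Claim~\ref{claim:sharp} gives an example with $d=4$ in which the difference is a nonzero multiple of $p^4$.

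\subsection{Only connected sets contribute}\label{sec:idea}

Suppose that every activation of a vertex $u$ succeeds only with probability $x_u$. For the DBS process on a cycle, with root $0$ and each vertex initially activated with probability $p$, the expected number of selections of the root becomes
\[
x_0\,p+\Bigl(x_0+\tfrac12x_0x_{-1}+\tfrac12x_0x_1\Bigr)p^2+\bigO{p^3}.
\]
Individual runs do produce the term $x_0x_up^2$ for a distant vertex $u$, but these contributions cancel. To see why, set all other variables to zero. This does not affect the coefficient of $x_0x_up^2$. But now $u$ and the root are separated by vertices that can never be active, so the expectation cannot depend on $x_u$ at all.

The same reasoning applies to every monomial, so its variables form a connected set containing the root. In a strict PLUP each variable comes with a factor of $p$. Hence the coefficient of $p^k$ involves only vertices within distance $k-1$ of the root.

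\section{Parametrized local-update processes}\label{sec:plup}

Let $G=(V,E)$ be a finite graph, and let $\Gamma(u)$ consist of $u$ and its neighbors. We write $d(X,Y)$ for the distance between vertex sets, and $G\cap U$ and $G\setminus U$ for the subgraphs induced on $U$ and on $V\setminus U$. A \emph{state} is the set $A\subseteq V$ of active vertices. The notation $f=\bigO{p^k}$ means that the Taylor series of $f$ at $p=0$ has no term of degree less than $k$.

\begin{definition}[PLUP \cite{BBGS}]\label{def:plup}
A \emph{parametrized local-update process} $M_G$ with parameter $p\in[0,1]$ is a Markov chain of the following form.
\begin{enumerate}[label=(\roman*)]
\item\label{init} \textbf{Initial state.} The vertices start independently. The probability that $u$ starts active is a polynomial in $p$ that is divisible by $p$.
\item\label{select} \textbf{Selection.} In a state $A\neq\emptyset$, a vertex $u\in A$ is selected with probability $w_u/\sum_{z\in A}w_z$, where the weights $w_z>0$ are constants.
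\item\label{update} \textbf{Update.} A new state $A'$, equal to $A$ outside $\Gamma(u)$, is drawn with probability $P_u(A,A')$. This is a polynomial in $p$ that depends only on $u$, $A\cap\Gamma(u)$ and $A'\cap\Gamma(u)$. It is divisible by $p$ unless $A'\subsetneq A$.
\item \textbf{Termination.} The process stops in the state $\emptyset$.
\end{enumerate}
We call $M_G$ \emph{strict} if, in addition, $P_u(A,A')$ is always divisible by $p^{|A'\setminus A|}$.
\end{definition}

Instead of~\ref{select}, one may give each vertex $u$ an independent Poisson clock of rate $w_u$, or sample by weight from all of $V$, and ignore selections of inactive vertices. In both versions the next active vertex to be selected has the distribution in~\ref{select}, so the sequence of updates has the same law.

\begin{definition}[Local observables]
Let $\Res{u}$ count the selections of $u$ while it is active, and let $\Tog{u}$ count the changes of its value. A random variable $Z$ is \emph{local on} $X\subseteq V$ if it is a function, of at most polynomial growth, of these counts for $u\in X$.
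\end{definition}

In a terminating run, a vertex is active at some time if and only if it toggles. So this definition covers the indicators of all local events of~\cite{BBGS}, as well as $\Res{u}$ itself.

\begin{definition}[Induced process]
The process \emph{induced} on $U\subseteq V$ is obtained by deactivating $V\setminus U$ after the initialization and after every step. Its expectations are written $\E_{G\cap U}$, or $\E_{G\setminus Y}$ when $Y=V\setminus U$.
\end{definition}

The next process interpolates between all the induced ones.

\begin{definition}[Thinned process]
Fix $x\in[0,1]^V$. Whenever the initialization would make a vertex $u$ active, or an update would turn it from inactive to active, we say that $u$ is \emph{proposed}. In the \emph{thinned process} each such proposal is accepted independently with probability $x_u$. If it is rejected, $u$ stays inactive. Everything else is as in $M_G$. We write $\P_x$ and $\E_x$ for this process.
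\end{definition}

The choice $x=\one_V$ gives $M_G$, and the indicator vector $x=\one_U$ gives the process induced on $U$.

A \emph{run} $\xi$ of length $t$ records all random choices made in the initialization and in $t$ steps of the thinned process. Its probability is
\begin{equation}\label{eq:run}
\P_x(\xi)=c_\xi(p)\prod_{\text{accepted proposals }u}x_u\prod_{\text{rejected proposals }u}(1-x_u),
\end{equation}
where the polynomial $c_\xi$ is the product of the probabilities from \ref{init}--\ref{update}. The \emph{order} of $\xi$ is the number of times that $p$ divides $c_\xi$. Each initial proposal adds at least $1$ to the order. So does each step in which the drawn state is not a proper subset of the current one, and in particular each step that makes a proposal. In a strict PLUP the order is at least the total number of proposals.

The \emph{support} of a monomial in $x$ is the set of vertices whose variables occur in it.

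\begin{lemma}[Expansion]\label{lem:expansion}
Let $Z$ be local. For small $p$ the thinned process terminates almost surely, and
\[
\E_x Z=\sum_{k\ge0}a_k(x)\,p^k
\]
with polynomials $a_k$. If $W$ is the support of a monomial of $a_k$, then some run of order at most $k$ proposes every vertex of $W$. In particular, $|W|\le k$ if the PLUP is strict.
\end{lemma}

\begin{proof}
Let $n=|V|$. The state cannot shrink $n+1$ times in a row, so a run of length $t$ has order at least $\lfloor t/(n+1)\rfloor$. The initialization and each step have boundedly many outcomes, whose probabilities come from a finite list of polynomials. Hence, for some constant $C$, all $x\in[0,1]^V$ and all complex $|p|\le1$,
\[
\sum_{\xi\text{ of length }t}|\P_x(\xi)|\le C^{t+1}|p|^{\lfloor t/(n+1)\rfloor}.
\]
On a small disc around $p=0$ this decays exponentially in $t$, which gives termination. Since $|Z(\xi)|$ is bounded by a polynomial in $t$, the series $\E_xZ=\sum_{\xi\text{ terminating}}Z(\xi)\P_x(\xi)$ converges uniformly on the disc. By Weierstrass's theorem its Taylor coefficients can be taken term by term. Only the finitely many runs of order at most $k$ contribute to $a_k$, and by~\eqref{eq:run} each contributes a polynomial in the variables of the vertices that it proposes.
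\end{proof}

\begin{lemma}[Connectivity]\label{lem:connected}
Let $Z$ be local on $X$, and let $W$ be the support of a monomial of $a_k$. Then every connected component of $G\cap W$ meets $X$.
\end{lemma}

\begin{proof}
Set $x_u=0$ for all $u\notin W$. The monomial is still present in $a_k$, with the same coefficient. Now only vertices of $W$ can be active, so an update at $u$ reads and changes only $\Gamma(u)\cap W$, which lies in the component of $u$. Run with Poisson clocks, the components therefore evolve independently, each with a law that involves only its own variables.

If a component $K$ missed $X$, then $Z$ would be determined by the other components. So $\E_xZ$, and with it $a_k$, would not depend on the variables of $K$. But these variables occur in the monomial.
\end{proof}

\subsection{Power Light Cone results}

\begin{theorem}[Graph surgery]\label{thm:surgery}
Let $Z$ be local on $X$, let $Y\subseteq V\setminus X$, and put $D=d(X,Y)$. Then $\E_GZ-\E_{G\setminus Y}Z$ is $\bigO{p^{D+1}}$ for a strict PLUP, and $\bigO{p^{\lceil2(D+1)/3\rceil}}$ for every PLUP.
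\end{theorem}

\begin{proof}
The coefficient of $p^k$ in the difference is $a_k(\one_V)-a_k(\one_{V\setminus Y})$. If it is nonzero, then $a_k$ has a monomial whose support $W$ meets $Y$. By Lemma~\ref{lem:connected}, $W$ contains a path from $X$ to $Y$. For a strict PLUP, Lemma~\ref{lem:expansion} gives $k\ge|W|\ge D+1$, and we are done.

For a general PLUP, take a run of order at most $k$ that proposes all of $W$. Call an integer $r$ \emph{reached} once a vertex at distance $r$ from $X$ has been proposed. Because of the path, all of $0,\dots,D$ are eventually reached. Suppose that the initialization reaches $a$ integers and that $b$ steps reach new ones, so that $a+b\le k$.

When a vertex at distance $r$ is selected, $r$ has already been reached, and only $r-1$ and $r+1$ can be new. If both are new, then $r$ was reached in the initialization, since an integer reached by a step is adjacent to one reached earlier. This happens at most once for each $r$. Thus at most $\min(a,b)$ steps reach two new integers, and
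\[
D+1\le a+b+\min(a,b)\le\tfrac32k.\qedhere
\]
\end{proof}

\begin{definition}[Convergent family \cite{BBGS}]
Two rooted PLUPs are \emph{isomorphic} if a root-preserving graph isomorphism preserves the probabilities of all initial states and all steps.\footnote{A step includes the selected vertex. This is needed, here as in~\cite{BBGS}, for $\Res{v}$ to be invariant: on a single edge, the transition matrix of the DBS process does not depend on the weights, but $\E\,\Res{v}$ does.} A family $(M_{G_j},v_j)_{j\in\mathbb N}$ is \emph{convergent} if, whenever $i,j\ge d$, the processes induced on the balls of radius $d$ around $v_i$ and $v_j$ are isomorphic.
\end{definition}

\begin{theorem}[Power series stabilization]\label{thm:main}
Let $(M_{G_j},v_j)_{j\in\mathbb N}$ be a convergent family of rooted PLUPs, and let $R_{G_j}=\E_{G_j}\Res{v_j}$. Then the coefficients of $R_{G_j}$ stabilize. More precisely, with $d=\min(i,j)$,
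\[
R_{G_i}-R_{G_j}=\bigO{p^{\lceil2(d+2)/3\rceil}},
\qquad\text{and for strict PLUPs}\qquad
R_{G_i}-R_{G_j}=\bigO{p^{d+2}}.
\]
\end{theorem}

\begin{proof}
In each of the two graphs, apply Theorem~\ref{thm:surgery} to the number of selections of the root, with $Y$ the complement of the ball of radius $d$. Then $D\ge d+1$, so up to the stated error each expectation equals its value on the ball. The processes on the two balls are isomorphic.
\end{proof}

This completes the proof of the main theorem. The next two statements are proved in Appendices~\ref{apx:correlations} and~\ref{apx:sharp}. The first sharpens, for strict PLUPs, the bound $\bigO{p^{d(X,Y)-1}}$ for general local events in \cite[Corollary 10]{BBGS}.

\begin{corollary}[Decay of correlations]\label{cor:decay}
In a strict PLUP, if $Z$ is local on $X$ and $Z'$ is local on $Y$, then $\mathrm{Cov}(Z,Z')=\bigO{p^{d(X,Y)+1}}$.
\end{corollary}

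\begin{claim}[Sharpness]\label{claim:sharp}
Both exponents in Theorem~\ref{thm:main} are attained.
\begin{enumerate}[label=(\alph*)]
\item There is a convergent family of strict PLUPs such that, for every $d\ge0$,
\[
R_{G_{d+1}}-R_{G_d}=(-1)^{d+1}p^{d+2}/(d+2)!\,.
\]
\item There is a convergent family of PLUPs such that, for every $m\ge1$ and $d=3m-2$,
\[
R_{G_{d+1}}-R_{G_d}=(-1)^{d+1}c_m\,p^{2m}\qquad\text{with }c_m>0.
\]
\end{enumerate}
\end{claim}

For $m\ge2$ we have $2m<d+1$, so part (b) shows that the bound $\bigO{p^{d+1}}$ fails without strictness.

\section{The discrete Bak-Sneppen process}\label{sec:dbs}

Consider the DBS process on the cycle of length $n$, with equal weights and with each vertex initially active with probability $p$. It is strict, because an update that leaves $r$ vertices of $\Gamma(u)$ active has probability $p^r(1-p)^{3-r}$. By symmetry, $R_{(n)}=\E\,\Res{0}$ is the expected number of steps per vertex. Theorem~\ref{thm:main} fixes about $n/2$ of its coefficients. The two lemmas give all $n$ of those obtained in \cite[Appendix D]{BBGS}.

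\begin{corollary}[Cycles]
For $m\ge n\ge3$ we have $R_{(n)}-R_{(m)}=\bigO{p^n}$.
\end{corollary}

\begin{proof}
Fix $k<n$ and take $Z=\Res{0}$. On either cycle, Lemmas~\ref{lem:expansion} and~\ref{lem:connected} show that the support of each monomial of $a_k$ is an arc through $0$ with at most $n-1$ vertices. (There is no constant term, since $Z=0$ when $x=0$.) On both cycles, these arcs correspond bijectively to the integer intervals that contain $0$ and have at most $n-1$ elements.

The monomials with a given support $W$ can be read off after setting $x=0$ outside $W$. What remains is the thinned process on the path $W$, which is the same for both cycles. So the two polynomials $a_k$ have the same monomials with the same coefficients, and they agree when all variables equal $1$.
\end{proof}

\appendix

\section{Decay of correlations}\label{apx:correlations}

\begin{proof}[Proof of Corollary~\ref{cor:decay}]
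Apply Lemma~\ref{lem:expansion} to $Z$, $Z'$ and $ZZ'$, and write
\[
\E_x(ZZ')-\E_xZ\cdot\E_xZ'=\sum_{k\ge0}b_k(x)\,p^k .
\]
Every monomial of $b_k$ has at most $k$ vertices in its support, since this property is preserved when series are multiplied. Take such a monomial, with support $W$, and set $x=0$ outside $W$. As in Lemma~\ref{lem:connected}, the monomial survives and the components of $G\cap W$ evolve independently. If no component met both $X$ and $Y$, then $Z$ and $Z'$ would be independent and $b_k$ would vanish. So $W$ contains a path from $X$ to $Y$, and $k\ge|W|\ge d(X,Y)+1$.
\end{proof}

\section{Proving that the exponents are attained}\label{apx:sharp}

Both examples use the alternating chains of blocking events familiar from random sequential adsorption~\cite{Evans}. Such a chain carries influence along active vertices at no cost in $p$. In the second example, three vertices of the chain are activated for the price of $p^2$.

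\begin{proof}[Proof of Claim~\ref{claim:sharp}]
Take the half-line $1,2,3,\dots$ with root $1$. When $u$ is selected, it deactivates itself and, if $u>1$, also $u-1$. All weights are $1$.
\begin{enumerate}[label=(\alph*)]
\item In the first example, each vertex starts active with probability $p$.
\item In the second, the half-line starts inactive. For each $i\ge1$ we add a \emph{seed} $s_i$, adjacent to $3i-2$, $3i-1$ and $3i$, which starts active with probability $p$. A selected seed becomes inactive. With probability $p$ it also activates all three of its neighbors, and otherwise it leaves them unchanged.
\end{enumerate}
Let $G_j$ be the ball of radius $j$ around the root, with these rules restricted to it. In both examples this is a convergent family of PLUPs, and in (a) they are strict.

The vertex $u$ is at distance $u-1$ from the root, and $s_i$ is at distance $3i-2$. So for the values of $d$ in the claim, $G_{d+1}$ is $G_d$ with the single vertex $\ell=d+2$ added. In (b) we have $\ell=3m$, and both graphs contain exactly the seeds $s_1,\dots,s_m$.

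Run the two processes with the same clocks and coins. Each $u\le\ell$ has a single chance to be activated, at a time $\sigma_u$. This time is $0$ in (a), and it is the first ring of the seed adjacent to $u$ in (b). Let $F_u$ be the indicator that $u$ is activated in $G_{d+1}$. It is determined by the coins, so it is independent of the clocks. Let $t_u$ be the first ring of $u$ after $\sigma_u$, and let $J_u$ be the indicator of $\sigma_u<t_{u+1}<t_u$.

Once activated, $u$ is selected exactly once, at time $t_u$, unless $u+1$ deactivates it first. In both graphs the counts $N_u=\Res{u}$ therefore satisfy
\[
N_u=F_u\,(1-J_uN_{u+1})\qquad(1\le u<\ell),
\]
with $N_\ell=F_\ell$ in $G_{d+1}$ and $N_\ell=0$ in $G_d$. Subtracting the two recursions and taking expectations gives
\[
R_{G_{d+1}}-R_{G_d}=(-1)^{\ell-1}\;\E(F_1\cdots F_\ell)\;\E(J_1\cdots J_{\ell-1}).
\]
In (a) the two expectations are $p^\ell$ and $\P(t_\ell<\dots<t_1)=1/\ell!$. In (b) the first is $p^{2m}$, because each of the $m$ seeds must start active and then activate its neighbors. The second is a constant $c_m$ that does not depend on $p$. It is positive, since all $J_u$ equal $1$ when the seeds ring first and the vertices $\ell,\dots,1$ then ring in that order.
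\end{proof}

\end{document}
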